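\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Rh}{R_{hs}}
\newcommand{\Gin}{G_{\rm in}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\dd}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact results on the onset and depth of hollowness in hot spot models of the proton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically when multiple scattering between hot spots produces \textit{hollowness}, a central dip in the inelasticity density of proton-proton collisions. All orders of the Glauber series are kept. If the elementary amplitude has a real part, we prove that growing Gaussian hot spots always lead to hollowness, whatever their number and distribution, and we find the threshold radius. Repulsive correlations, so far thought indispensable, are not required. We also construct protons in which the transition occurs while the hot spots are still small. For purely absorptive hot spots, we prove that independent or attractive constituents with decreasing densities never give a dip, whereas two-fold or three-fold symmetric configurations always do. Hollowness can therefore be a classical shadowing effect. Finally, we derive optimal bounds on the depth of the dip and on the excess over the black disk limit, and apply them to the 13~TeV data.
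\end{abstract}

\maketitle

Impact parameter analyses of elastic proton-proton scattering at the LHC suggest that head-on collisions are no longer the most inelastic ones. If the elastic amplitude at impact parameter $b$ is written as $T=i(1-S)$, the inelasticity density
\begin{equation}
\Gin(b)=2\,\im T(b)-|T(b)|^2=1-|S(b)|^2
\end{equation}
appears to peak at $b\neq0$. This \textit{hollowness} was first reported at $\sqrt s=7$~TeV \cite{Alkin14,Dremin,RAB16}. Later analyses find it only at 13~TeV \cite{Alkin18,CPS}, where its depth
\begin{equation}
h\equiv\sup_b\Gin(b)-\Gin(0)
\end{equation}
is quoted as $0.0058\pm0.0010$ \cite{CPS}. The extraction depends on the phase of the amplitude and is still debated \cite{PS,BJRS,TT}.

Two theoretical statements have shaped the interpretation of the effect. Ruiz Arriola and Broniowski showed that it cannot be obtained by folding the densities of two protons \cite{RAB16,RAB17}. They concluded that its origin must be quantum mechanical and tied it to the real part of the eikonal phase \cite{RAB17,BRA17,BJRS}. Albacete and Soto-Ontoso went beyond folding by summing the Glauber series for protons made of three gluonic hot spots \cite{AS}. From a scan of parameters they concluded that hollowness is triggered by the growth of the hot spots, and that it is impossible unless the hot spots repel each other. The latter conclusion has entered the review literature \cite{Mantysaari} and has motivated correlated initial conditions for small systems \cite{APS}.

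Here we replace the scan by theorems. They establish the growth mechanism without the hypothesis of repulsion and for any number of hot spots. They also separate it from a second, purely geometric source of hollowness, to which the folding argument is blind.

We work in the framework of Ref.~\cite{AS}. Each proton contains $N$ hot spots, whose transverse positions $\vec s_i$ follow a rotationally invariant probability distribution $D$. The protons $A$ and $B$ are sampled independently, and \cite{CM}
\begin{equation}\label{S}
S(b)=\av{K(\vec b)},\qquad K=\prod_{i,j=1}^{N}\big[1-\Gamma(r_{ij})\big],
\end{equation}
with $\vec r_{ij}=\vec b+\vec s_i^{\,A}-\vec s_j^{\,B}$. Unless stated otherwise, the elementary amplitude $i\Gamma$ is the Gaussian one of Ref.~\cite{AS}, with the factors of $i$ placed so that $|S|\le1$:
\begin{equation}\label{Gamma}
\Gamma(r)=\gamma\,e^{-x},\qquad x=\frac{r^2}{2\Rh^2},\qquad \gamma=1-i\rho .
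\end{equation}
Here $\Rh$ is the hot spot radius. Throughout, $\rho\in[0,1]$ is the real-to-imaginary ratio for two hot spots, not the one for two protons. Ref.~\cite{AS} takes $N=3$ and $0.05<\rho<0.15$. It builds $D$ from one-body weights $e^{-s_i^2/R^2}$, repulsive pair factors and the centre of mass constraint
\begin{equation}\label{cm}
\textstyle\sum_i\vec s_i=0 .
\end{equation}
We leave $N$ and $D$ free.

A prime will denote the operator $\frac12\Rh^2\nabla_b^2$ evaluated at $b=0$. On a radial function this is the derivative with respect to $y=b^2/2\Rh^2$. The two conditions imposed in Ref.~\cite{AS} are a dip of $\Gin$ and a peak of $\im T$ at the origin. They read
\begin{align}
\re\big[S(0)^*S'\big]&<0,\label{hollow}\\
\re S'&>0.\label{central}
\end{align}
The function $K$ and each of its derivatives with respect to $\vec b/\Rh$ and $\vec s_i/\Rh$ are bounded, uniformly in the positions and in $\Rh$. We may therefore differentiate and take limits under the average. In particular, $S(0)$ and $S'$ are continuous in $\rho$ and under weak convergence of $D$.

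We begin with pure absorption, and with a no-go theorem that holds to all orders in multiple scattering and at all impact parameters.

\medskip
\noindent\textbf{(I)} \textit{Let $\Gamma$ be any non-increasing function with values in $[0,1]$. Let each proton be distributed as}
\begin{equation}\label{ferro}
D\propto\prod_i d_i(|\vec s_i|)\prod_{i<k}f_{ik}(|\vec s_i-\vec s_k|),
\end{equation}
\textit{with all $d_i$ and $f_{ik}$ non-negative and non-increasing. Then $\Gin(b)$ is non-increasing for all $b\ge0$.}
\medskip

Constant $f_{ik}$ describe independent hot spots, and decreasing ones describe attraction. The proof combines two standard tools, two-point rearrangement \cite{BT,BS} and the expansion behind the Griffiths inequalities \cite{Griffiths}.

Put the centre of $B$ at the origin. We compare two positions $\vec b_1$ and $\vec b_2$ of the centre of $A$ on the same ray, with $b_1<b_2$. Let $\sigma$ be the reflection that exchanges them, and let $H$ be the side of the mirror that contains the origin and $\vec b_1$. Describe the position of each hot spot by a point $\vec p\in H$ and a spin, with $\epsilon=+1$ if the hot spot is at $\vec p$ and $\epsilon=-1$ if it is at $\sigma\vec p$. Any two points of $H$ satisfy $|\vec p-\vec q\,|\le|\vec p-\sigma\vec q\,|$. Hence, at fixed points $\vec p$, the factors of $D_AD_BK$ take the forms
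\begin{align*}
d\ \text{in }B:&\quad \alpha+\beta\,\epsilon_j^B,\\
d\ \text{in }A:&\quad \alpha\pm\beta\,\epsilon_i^A,\\
f\ \text{in }A\text{ or }B:&\quad \alpha+\beta\,\epsilon_i\epsilon_k,\\
1-\Gamma:&\quad \alpha-\beta\,\epsilon_i^A\epsilon_j^B .
\end{align*}
Each factor has its own $\alpha,\beta\ge0$. The only dependence on the position of $A$ is the sign in the second line, which is $+$ for $\vec b_1$ and $-$ for $\vec b_2$. The normalisation of $D_A$ is the same in both cases.

Now reverse all the spins of $A$. For $\vec b_2$ every coefficient becomes non-negative. Expand the product and sum over the spins. Each monomial sums to zero or to a positive power of two, so for $\vec b_2$ we obtain a sum of non-negative terms. For $\vec b_1$ we obtain the same terms, some of them with a minus sign. Integration over the points $\vec p$ gives $S(b_2)\ge S(b_1)\ge0$, which proves (I).

The argument does not need identical protons or identical hot spots, and its conclusion is linear in $S$. It therefore survives averaging over the proton size, as in the dipole form of Ref.~\cite{AS}, and over the number, sizes and strengths of the hot spots. Setting $\Gamma=0$ for parent partons extends it to branching cascades. Within this class, neither larger nor more numerous hot spots can produce a dip.

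One might expect (I) to hold for all correlations, as the folding theorem does. It does not.

\medskip
\noindent\textbf{(II)} \textit{Let $\Gamma$ be given by Eq.~(\ref{Gamma}) with $\rho=0$, and fix $n\ge2$. Suppose that every configuration is invariant under a rotation by $2\pi/n$ and has no hot spot at the centre. Then $\Gin$ has a strict local minimum at $b=0$, for every $\Rh$.}
\medskip

The relative orientation of the protons is uniformly distributed, so almost surely no $r_{ij}$ vanishes at $b=0$, and $K(0)>0$. On functions of $x$ the operator $\frac12\Rh^2\nabla^2$ acts as $\partial_x\,x\,\partial_x$. Hence, at $b=0$,
\begin{equation}\label{curv}
\frac{K'}{K}=\frac{\Rh^2}{2}\,|\nabla\ln K|^2+\sum_{i,j}\frac{\dd}{\dd x}\,\frac{x}{e^x-1}\bigg|_{x=x_{ij}} .
\end{equation}
Each term of the sum is negative, because $e^x-1<xe^x$ for $x>0$. Rotating $\vec b$ by $2\pi/n$ only permutes the factors of $K$, so the gradient vanishes at the origin. Thus $S'<0$ and $\Gin'=-2S(0)S'>0$, which proves (II).

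No phase enters this argument. Indeed $1-S$ is the classical probability that at least one pair collides, when each pair does so independently with probability $\Gamma$. In a central collision the symmetry makes several pairs overlap at once, and they shadow each other. A small displacement spreads these overlaps over different events.

Result (II) covers equilateral triangles with any distribution of sizes. By continuity it also covers three hot spots that have no pair correlations, obey Eq.~(\ref{cm}), and have a one-body weight confined to a thin ring. The reason is that three vectors of equal length and zero sum form an equilateral triangle. So the statement of Ref.~\cite{AS} that no choice of uncorrelated weights gives a dip does not hold in general.

For $N=2$ the constraint (\ref{cm}), which takes $D$ out of the class (\ref{ferro}), supplies the symmetry by itself. With Gaussian weights this case is solvable. If the positions are $\pm\vec a$ and $\pm\vec c$, the vectors $\vec a-\vec c$ and $\vec a+\vec c$ are independent Gaussians. Each of them enters two factors of $K$, so $S=F^2$ with
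\begin{equation}\label{two}
F=1-\frac{2\gamma\,e^{-y/(1+\tau)}}{1+\tau}+\frac{\gamma^2e^{-2y}}{1+2\tau},\qquad \tau=\frac{R^2}{2\Rh^2}.
\end{equation}
For real $\gamma$, $1-F^2$ is the diquark-diquark profile of Bialas and Bzdak \cite{BB}, who did not discuss its central dip. At $\gamma=1$ the function $F$ is smallest at
\begin{equation}
y=\frac{1+\tau}{1+2\tau}\,\ln\frac{(1+\tau)^2}{1+2\tau}>0 .
\end{equation}
For $\tau=1$ it falls from $1/3$ to $1-(3/4)^{4/3}$, which gives $\Gin(0)=0.988$ and $h=0.0020$. For $\tau=3/2$ it falls from $9/20$ to $1-(16/25)^{5/4}$, which gives $\Gin(0)=0.959$ and $h=0.0076$. Shadowing alone can thus produce dips of the measured size in a nearly black proton. For general $\rho$, Eq.~(\ref{two}) turns condition (\ref{hollow}) into
\begin{multline}\label{tworho}
\big[2\tau^2-\rho^2(1+\tau)\big]\big[\tau^2-\rho^2(1+\tau)^2\big]\\
>2\rho^2\tau\,(1+2\tau+2\tau^2),
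\end{multline}
so both dips survive at $\rho=0.15$.

When the symmetry is only approximate, the hot spots must grow before the dip appears. Take $\rho=0$ and an equilateral triangle of circumradius $L$. Displace each vertex independently by a Gaussian of variance $\delta^2$ per component, and let $L\to\infty$ at fixed $\Rh$ and $\delta$. The relative angle $\theta$ of the two triangles is uniform in $[-\pi/3,\pi/3]$. Vertices with $i\ne j$ are at least $L$ apart and give exponentially small terms.

The three matching pairs are separated by $w\,\vec t_i$, where $w=2L\sin(\theta/2)$ and the $\vec t_i$ are unit vectors at $120^\circ$ with a random overall orientation. Their displacements are independent. Averaging over them replaces $\Gamma$ by $\lambda e^{-r^2/2\tilde R^2}$, with $\tilde R^2=\Rh^2+2\delta^2$ and $\lambda=\Rh^2/\tilde R^2$. Up to $O(L^{-3})$,
\begin{equation}
\im T=\frac{3}{2\pi L}\int\!\dd w\,\Big\langle1-\prod_{i=1}^3\Big[1-\lambda e^{-\frac{|\vec b+w\vec t_i|^2}{2\tilde R^2}}\Big]\Big\rangle .
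\end{equation}
A set $J$ of $m$ pairs contributes to the integral the amount
\begin{equation*}
-(-\lambda)^m\tilde R\sqrt{\frac{2\pi}{m}}\,
\exp\bigg[-\frac{mb^2-(\vec b\cdot\vec t_J)^2/m}{2\tilde R^2}\bigg],
\end{equation*}
where $\vec t_J=\sum_{i\in J}\vec t_i$ has length $1,1,0$ for $m=1,2,3$. Using $\av{(\vec b\cdot\vec t_J)^2}=b^2t_J^2/2$, we find to the same accuracy
\begin{equation}
\im T'=-\frac{3\tilde R\lambda^2}{\sqrt{2\pi}\,L}\Big(\frac32-\frac{21}{4\sqrt2}\,\lambda+\sqrt3\,\lambda^2\Big).
\end{equation}
Since $\Gin'=2S(0)\,\im T'$, there is a dip when the bracket is negative. Its only zero in $(0,1]$ is $\lambda_c\simeq0.540$. In this limit hollowness is therefore absent below, and present above,
\begin{equation}\label{onset}
\Rh=\delta\sqrt{2\lambda_c/(1-\lambda_c)}\simeq1.53\,\delta .
\end{equation}

With many hot spots the geometric dip can even be complete. Space them evenly on a circle whose radius is uniformly distributed in $[L,2L]$, and take $\Rh=L/\sqrt N$. At $b=0$ the two circles are concentric, with radii $L_A\neq L_B$ almost surely, and
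\begin{equation*}
1-K\le N^2e^{-N(L_A-L_B)^2/2L^2}.
\end{equation*}
For $L<b<2L$ the circles cross. Some pair is then within a distance $4\pi L/N$, so $K\le8\pi^2/N$. As $N\to\infty$ we obtain a black ring with a transparent centre:
\begin{equation}\label{ring}
S(0)\to1,\qquad S(L<b<2L)\to0,\qquad h\to1 .
\end{equation}

In all these examples $\im T$ has a central dip as well. This is unavoidable at $\rho=0$, where $S\ge0$ makes conditions (\ref{hollow}) and (\ref{central}) incompatible. We now turn on the real part and show that the growth of the hot spots is then sufficient.

\medskip
\noindent\textbf{(III)} \textit{Let $\rho>0$. For every $N$ and every $D$, condition (\ref{hollow}) holds for all sufficiently large $\Rh$. For odd $N$, so does condition (\ref{central}). If $D$ obeys Eq.~(\ref{cm}), has finite moments of all orders and has mean square radius $\av{s^2}>0$, the radius beyond which (\ref{hollow}) holds is}
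\begin{equation}\label{Rstar}
\Rh^*=\frac{\sqrt{2\av{s^2}}}{\rho}\,\big[1+O(\rho)\big].
\end{equation}

To prove this, label the $M=N^2$ pairs by one index $k$ and write
\begin{equation}
1-\Gamma(r_k)=i\rho\,(1+\kappa u_k),\qquad \kappa=-1-\frac i\rho,
\end{equation}
with $u_k=1-e^{-x_k}$. Then $S=(i\rho)^MY$, where $Y=\av{\prod_k(1+\kappa u_k)}$. Differentiation gives
\begin{multline}\label{Yp}
\frac{Y'}{\kappa}=\sum_k\Big\langle(1-x_k)e^{-x_k}\prod_{l\ne k}(1+\kappa u_l)\Big\rangle\\
+\kappa\sum_{k\ne l}\Big\langle\frac{\vec r_k\cdot\vec r_l}{2\Rh^2}\,e^{-x_k-x_l}\!\prod_{m\ne k,l}\!(1+\kappa u_m)\Big\rangle .
\end{multline}
As $\Rh\to\infty$ all the $x_k$ tend to zero, and bounded convergence gives $Y(0)\to1$ and $Y'\to M\kappa$. Therefore $\re[S(0)^*S']\to-M\rho^{2M}<0$. For odd $N$ one has $i^M=i$, so $\re S'\to M\rho^{M-1}>0$. This proves the first two claims.

For the threshold, define $X=\sum_k\av{x_k}$ at $b=0$. Equation~(\ref{cm}) gives $X=M\av{s^2}/\Rh^2$. It also gives $\sum_k\vec r_k=0$, and hence $\sum_{k\ne l}\vec r_k\cdot\vec r_l=-\sum_kr_k^2$. In the range $\Rh^2\ge\av{s^2}/\rho^2$, a product of $j$ factors $x_k$ has an average of order $\rho^{2j}$, while $\kappa=O(1/\rho)$. Uniformly in this range,
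\begin{align}
Y(0)&=1+\kappa X+O(\rho^2),\nonumber\\
Y'/\kappa&=M+\kappa(M-2)X+O(\rho^2).
\end{align}
Since $\re\kappa=-1$, $|\kappa|^2=1+\rho^{-2}$ and $\re\kappa^2=1-\rho^{-2}$,
\begin{equation}
\re\big[Y(0)^*Y'\big]=M\Big(\frac{2\av{s^2}}{\rho^2\Rh^2}-1\Big)+O(\rho).
\end{equation}
This proves Eq.~(\ref{Rstar}). As a check, the exact condition (\ref{tworho}) has a boundary at $\tau\simeq\rho^2/2$, which agrees with Eq.~(\ref{Rstar}) for $\av{s^2}=R^2/2$.

At leading order the threshold depends on the number of hot spots and on their correlations only through $\av{s^2}$. In particular, the model of Ref.~\cite{AS} with its repulsion switched off has $\av{s^2}=2R^2/3$, and it meets both hollowness conditions for $\Rh\gtrsim2R/(\sqrt3\rho)$. This settles the question of principle, but the dip in this regime is far too shallow to be seen. As $\Rh\to\infty$ one has $S\to(1-\gamma e^{-y})^M$, whose depth is below $\rho^{2M}$. The hot spots are also larger than their separation. Both drawbacks are avoided if one hot spot stays close to the centre of the proton.

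\medskip
\noindent\textbf{(IV)} \textit{Add to the configurations of (II) one hot spot with an independent Gaussian displacement from the centre, of mean square $\delta_0^2$. Let the others recoil rigidly, so that Eq.~(\ref{cm}) holds. Let $\rho\to0$ at any fixed $\Rh$ and fixed $\nu=\delta_0/(\rho\Rh)$. Then condition (\ref{central}) holds. There is a number $c>0$, independent of $\rho$ and $\nu$, such that condition (\ref{hollow}) holds for}
\begin{equation}\label{junction}
\Rh>\frac{\delta_0}{\rho\sqrt{1+c}}
\end{equation}
\textit{and fails when this inequality is reversed. For small hot spots, $c\to0$.}
\medskip

The simplest examples are a central hot spot between two others, and one inside a triangle, as in a baryon junction.

Write $K=WK_1$, where $W$ is the factor of the two central hot spots. At $\delta_0=\rho=0$ the proof of (II) applies to $K_1$. It gives $\av{K_1(0)}=q>0$ and $\av{K_1'}=-cq<0$, which defines $q$ and $c$. Bounded convergence shows that $q\to1$ and $c\to0$ as $\Rh\to0$.

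Now expand in $\rho$ at $b=0$. The displacements are $O(\rho)$, and terms linear in them average to zero. Thus $\av{K_1}=q+i\rho p+O(\rho^2)$ with $p$ real, and $\av{K_1'}=-cq+O(\rho)$. For the central pair, $\av{x}=\nu^2\rho^2$ and
\begin{equation*}
W=i\rho+x+O(\rho^3),\qquad W'=\gamma+O(\rho^2).
\end{equation*}
Both $\nabla W$ and $\nabla K_1$ vanish by symmetry at zero displacement, so their product is $O(\rho^2)$. Collecting terms,
\begin{align}
S(0)&=i\rho q+\rho^2(\nu^2q-p)+O(\rho^3),\nonumber\\
S'&=q+i\rho\,(p-q-cq)+O(\rho^2).
\end{align}
The second line gives condition (\ref{central}). The constant $p$ cancels in
\begin{equation}
\re\big[S(0)^*S'\big]=-\rho^2q^2(1+c-\nu^2)+O(\rho^3),
\end{equation}
and (IV) follows.

Minimising $|S(0)+yS'+O(y^2)|^2$ shows that $\Gin$ rises from its central value by $q^2(1+c-\nu^2)^2\rho^4+O(\rho^5)$. The power of $\rho$ no longer grows with $N$. This realises in closed form the scenario proposed in Ref.~\cite{AS}: the hot spots are much smaller than the proton, the amplitude peaks at the origin, and a dip opens as $\Rh$ grows.

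It remains to ask how large the effect can be when the amplitude peaks at the origin.

\medskip
\noindent\textbf{(V)} \textit{Allow any $N$, any $D$, and a different profile for each pair, subject only to $0\le\re\Gamma\le1$ and $|\im\Gamma|\le\rho\,\re\Gamma$. Then}
\begin{equation}\label{b1}
\im T(b)\le1+\rho^2 .
\end{equation}
\textit{If moreover $\im T(b)\le\im T(0)$ for all $b$, then}
\begin{equation}\label{b2}
h\le\rho^2 .
\end{equation}
\textit{Neither bound can be improved in this class.}
\medskip

Each factor $1-\Gamma$ lies in the triangle with vertices $1$ and $\pm i\rho$. The product $K$ is affine in each factor, so it is a convex combination of products of vertices. Such a product is either $1$, or imaginary with modulus at most $\rho$, or real with modulus at most $\rho^2$. Hence $K$, and with it $S$, lies in the quadrilateral with vertices $1$, $\pm i\rho$ and $-\rho^2$. This gives Eq.~(\ref{b1}).

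If $\re S(0)<0$, the same quadrilateral gives $h\le|S(0)|^2\le\rho^2$. If $\re S(0)\ge0$, the hypothesis gives $|S(b)|\ge\re S(b)\ge\re S(0)$, so $h\le[\im S(0)]^2\le\rho^2$. This proves Eq.~(\ref{b2}).

To see that the bounds are optimal, pin at the centre of each proton a hot spot that interacts only with its counterpart, through Eq.~(\ref{Gamma}). Two such species give $S(0)=-\rho^2$ and saturate Eq.~(\ref{b1}). One such species, added to the absorptive circles of Eq.~(\ref{ring}), gives $\re S(b)\ge0=\re S(0)$. In that case $|S(0)|\to\rho$ while $S\to0$ on the ring, so $h\to\rho^2$.

These bounds turn the data into constraints on the elementary amplitude that no choice of proton geometry can evade. For an amplitude that peaks at the origin, the depth $h=0.0058$ of Ref.~\cite{CPS} requires $\rho\ge0.076$. The three parametrisations of Ref.~\cite{Alkin18} give, in our normalisation, $\im T(0)=1.015$, $1.020$ and $1.024$ at 13~TeV, each with a normalisation error of $0.008$. At their central values they require $\rho\gtrsim0.12$, $0.14$ and $0.155$. This would exclude most or all of the range $0.05<\rho<0.15$, for any number of hot spots and any correlations.

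Our analysis has two limits. The examples above isolate mechanisms and have not been fitted to $\dd\sigma_{\rm el}/\dd t$. We have also not determined the sign of $\Gin'$ for the particular three-body distribution of Ref.~\cite{AS} at intermediate $\Rh$, so we neither confirm nor exclude the numerical regions shown there.

In summary, the Glauber series contains two distinct sources of hollowness. One is shadowing between symmetric configurations. It needs no real part, can be arbitrarily strong, and is absent for the independent or attractive constituents of Eq.~(\ref{ferro}). The other is the phase of the elementary amplitude. It needs no repulsion and always appears if the hot spots grow enough. A central peak of $\im T$ rules out the first source acting alone and limits the depth to $\rho^2$. A dip in $\Gin$ is therefore not by itself a proof of quantum interference or of a repulsive core between hot spots, and the shape of $\im T$ near $b=0$ is needed to identify its origin.

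\end{document}
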